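\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{A Short Proof of Russell's Theorem on Probably Intersecting Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{problem}{Problem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\pow}{\mathcal P}
\newcommand{\nr}{[n]^{(\geqslant r)}}
\newcommand{\nrr}{[n]^{(\geqslant r+1)}}
\newcommand{\pint}{\mathbb P(\A_p\textup{ is intersecting})}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is \emph{intersecting} if any two of its members meet.
Katona, Katona and Katona asked which family of $m$ subsets of an $n$-set is
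most likely to be intersecting once each member has been kept, independently,
with probability $p$. Russell proved that some optimal family consists of $m$
sets that are as large as possible. We give a short proof of this theorem.

We use Russell's compressions, but dispense with the difficult part of his
argument, the construction of an injection between two collections of
intersecting subfamilies. In its place is an induction of a few lines, in
which a single set is deleted. The proof still controls the number of
intersecting subfamilies of every order at once.
\end{abstract}

\section{Introduction}\label{intro}

Call a family $\A$ of subsets of $[n]=\{1,\ldots,n\}$ \emph{intersecting} if
$A\cap B$ is non-empty whenever $A,B\in\A$. Such a family takes at most one
set from each complementary pair, and so has at most $2^{n-1}$ members. How
close to intersecting can a larger family be? Katona, Katona and
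Katona~\cite{kkk} proposed measuring this by passing to a random subfamily.

\begin{problem}[\cite{kkk}]\label{prob}
Fix $p\in(0,1)$, and let $\A_p$ be formed from $\A$ by keeping each member
with probability $p$, independently of the others. Which families
$\A\subset\pow[n]$ of a given order $m>2^{n-1}$ make $\pint$ largest?
\end{problem}

They found optimal families for an initial range of $m$, and conjectured that
optimal families can be chosen nested as $m$ grows. Russell~\cite{russell}
showed that, for every $m$, one may fill the cube from the top layer
downwards. Write $\nr$ for the family of subsets of $[n]$ with at least $r$
elements.

\begin{theorem}[Russell~\cite{russell}]\label{tmain}
Let $p\in(0,1)$, and let $n\ge1$, $0\le r\le n$ and $m$ be integers with
\[
\sum_{j=r+1}^n\binom nj\le m\le\sum_{j=r}^n\binom nj .
\]
Among the families $\A\subset\pow[n]$ of order $m$ that maximize $\pint$,
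there is one with $\nrr\subset\A\subset\nr$. In particular, $\nr$ is optimal
when $m=\sum_{j=r}^n\binom nj$.
\end{theorem}

Russell also showed that, among families of its order, $\nr$ has the most
intersecting subfamilies of order $k$, for every $k$. The case $k=2$, which
amounts to minimizing the number of disjoint pairs, goes back to
Frankl~\cite{frankl} and Ahlswede~\cite{ahlswede}, and was reproved by
Bollob\'as and Leader~\cite{bl}. Russell and Walters~\cite{rw} later disproved
the nesting conjecture, and showed that for $m$ above an explicit threshold
\emph{every} optimal family has the form in Theorem~\ref{tmain}. Their
argument quotes the main lemma of~\cite{russell}, and we know of no earlier
proof of Theorem~\ref{tmain} besides the original. The purpose of this paper
is to give a simpler one.

The idea is easiest to see for the \emph{$ij$-compression} $\C_{ij}$ of
Erd\H os, Ko and Rado~\cite{ekr}. In each member of a family that contains $j$
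but not $i$, this changes $j$ to $i$, unless the resulting set is already in
the family. In that event we say that the member is \emph{blocked}. A family
fixed by $\C_{ij}$ for all $i<j$ is \emph{left-compressed}. Russell used these
operators on the uniform version of Problem~\ref{prob}, in which $\A$ must lie
in the layer $[n]^{(r)}$ of $r$-element sets. (For later work on that version,
see Das and Sudakov~\cite{ds}.)

\begin{theorem}[Russell~\cite{russell}]\label{tuni}
Let $p\in(0,1)$, $0\le r\le n$ and $0\le m\le\binom nr$. Among the families
$\A\subset[n]^{(r)}$ of order $m$ that maximize $\pint$, there is one that is
left-compressed.
\end{theorem}

For either theorem, one needs to know that a compression cannot reduce the
number of intersecting subfamilies of any order. An example
from~\cite{russell} shows the difficulty. When $\C_{12}$ acts on
$\{13,23,24\}$, the set $24$ becomes $14$ while $23$ is blocked, so the
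intersecting subfamily $\{23,24\}$ turns into a disjoint pair. Russell repairs
this by constructing an injection. He sorts the intersecting subfamilies into
classes, determines in each class which blocked sets lie in all of its
members, and moves those sets too. He then checks that the resulting families
are intersecting.

Our proof needs none of this. We choose one set $A$ that moves, and count
separately the subfamilies that omit $A$ and those that contain it. Those of
the second kind correspond to intersecting subfamilies of $\E$, the family of
other members that meet $A$. The point is to \emph{compress $\E$ as a family
in its own right}. A blocked set causes trouble only when the set blocking it
is disjoint from $A$, and then the blocking set is absent from $\E$. In the
example, $A=24$ and $\E=\{23\}$. Within $\E$ the set $23$ is free to become
$13$, which does meet $14$. Induction on the order of the family does the
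rest.

The compressions used for Theorem~\ref{tmain}, and the deduction of both
theorems from the counting inequality, are due to Russell. The calculation in
Lemma~\ref{lmeet} below also occurs in his proof that these compressions keep
an intersecting family intersecting. Our contribution is the observation that
this calculation already implies the counting inequality. The recursion that
we use is the standard one for counting cliques or independent sets in a graph
(see~\cite{gh}). A result in a similar spirit, that the Kelmans transformation
of a graph does not reduce the number of cliques of any order, is due to
Csikv\'ari~\cite{csikvari}.

We prove Theorem~\ref{tmain} in \S\ref{main}, assuming no earlier results, and
Theorem~\ref{tuni} in \S\ref{left}. In \S\ref{end} we comment on the scope of
the method.

Throughout, $\subset$ allows equality, $X-Y$ denotes set difference, and
$\pow[n]$ is the power set of $[n]$. In examples, $13$ stands for $\{1,3\}$.
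We write $N_k(\A)$ for the number of intersecting subfamilies of $\A$ of order
$k$. Thus $N_0(\A)=1$ and
\begin{equation}\label{eprob}
\pint=\sum_{k=0}^{|\A|}N_k(\A)\,p^k(1-p)^{|\A|-k}.
\end{equation}

\section{Main result}\label{main}

We describe the compressions in \S\ref{comp} and prove Theorem~\ref{tmain} in
\S\ref{pf}.

\subsection{$(v,\sigma)$-compressions}\label{comp}

Let $v\in[n]$, and let $\sigma$ be a permutation of $[n]$ that fixes $v$ and
is its own inverse. For $A\subset[n]-\{v\}$ put
\[
A^+=\sigma(A)\cup\{v\}.
\]
The pairs $\{A,A^+\}$ partition $\pow[n]$. We say that $A$ \emph{moves} in a
family $\A$ if $v\notin A$, $A\in\A$ and $A^+\notin\A$. The
\emph{$(v,\sigma)$-compression} $\C\A$ is obtained from $\A$ by replacing each
set $A$ that moves with $A^+$. (This is the $(U,v,f)$-compression
of~\cite{russell}, where $U$ is the set of points not fixed by $\sigma$ and
$f=\sigma|_U$.)

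So $\C\A$ contains $A$ exactly when $\A$ contains both of $A$ and $A^+$, and
contains $A^+$ exactly when $\A$ contains at least one of them. Looking at one
pair at a time, we see that $|\C\A|=|\A|$ and that
\begin{itemize}
\item[(a)] if $\E\subset\D$ then $\C\E\subset\C\D$;
\item[(b)] if $A$ moves in $\A$ then $\C\A$ is the disjoint union of
$\C(\A-\{A\})$ and $\{A^+\}$.
\end{itemize}

\begin{lemma}\label{lmeet}
If $A\subset[n]-\{v\}$ meets every member of a family $\E\subset\pow[n]$, then
$A^+$ meets every member of $\C\E$.
\end{lemma}

\begin{proof}
Let $B\in\C\E$. If $v\in B$ then $v\in A^+\cap B$. Otherwise $B^+\in\E$, so
$A$ meets $B^+$. As $v\notin A$, this means that $A$ meets $\sigma(B)$.
Applying $\sigma$, we find that $\sigma(A)$ meets $B$.
\end{proof}

\subsection{Proof of main result}\label{pf}

Here is the counting inequality.

\begin{lemma}\label{lcount}
If $\C$ is a $(v,\sigma)$-compression, then $N_k(\A)\le N_k(\C\A)$ for all
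$\A\subset\pow[n]$ and all $k\ge0$.
\end{lemma}

\begin{proof}
We use induction on $|\A|$. If $k=0$, or if no set moves in $\A$ (as when $\A$
is empty), the two sides are equal. Otherwise choose a set $A$ that moves, and
put
\[
\D=\A-\{A\},\qquad \E=\{B\in\D: A\cap B\ne\emptyset\}.
\]
We claim that
\[
N_k(\A)\le N_k(\D)+N_{k-1}(\E)\le N_k(\C\D)+N_{k-1}(\C\E)\le N_k(\C\A).
\]
The first inequality holds because an intersecting subfamily of $\A$ either
lies in $\D$ or consists of $A$ and an intersecting subfamily of $\E$. The
second is the induction hypothesis. For the third, (b) shows that $N_k(\C\D)$
counts the intersecting subfamilies of $\C\A$ of order $k$ that omit $A^+$.
Every member of $\C\E$ lies in $\C\D$ by (a), and meets the non-empty set
$A^+$ by Lemma~\ref{lmeet}. So adjoining $A^+$ to the intersecting subfamilies
of $\C\E$ of order $k-1$ gives $N_{k-1}(\C\E)$ more.
\end{proof}

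It remains to compress until nothing moves.

\begin{proof}[Proof of Theorem~\ref{tmain}]
Start with any family $\A$ of order $m$, and keep applying
$(v,\sigma)$-compressions for as long as there is one that changes the family.
Each step increases the sum of the sizes of the members, so we reach a family
$\B$ of order $m$ that is fixed by them all. By Lemma~\ref{lcount},
$N_k(\B)\ge N_k(\A)$ for every $k$.

Suppose that $A\in\B$, and that $B\subset[n]$ has $|B|=|A|+1$. Pick
$v\in B-A$. The sets $A-B$ and $B-(A\cup\{v\})$ are disjoint and of equal
size, and neither contains $v$. Match the points of one with the points of the
other, and let $\sigma$ swap matched points and fix everything else. Then
$A^+=B$. Since $A$ does not move in $\B$, we have $B\in\B$.

Repeating this, we see that if $\B$ contains a set then it contains every set
of greater size. So if $\B$ had a member of size less than $r$, it would
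properly contain $\nr$. Likewise, if $\B$ omitted a set of size greater than
$r$, it would be properly contained in $\nrr$. The bounds on $m$ exclude both,
and hence $\nrr\subset\B\subset\nr$. Finally, if we start with an optimal
$\A$, then $\B$ is also optimal by~\eqref{eprob}.
\end{proof}

When $m=|\nr|$, the process ends at $\nr$ whichever family we start with. This
gives the counting form of Russell's theorem.

\begin{corollary}
If $\A\subset\pow[n]$ and $|\A|=|\nr|$, then $N_k(\A)\le N_k(\nr)$ for every
$k\ge0$.
\end{corollary}

\section{Left-compression}\label{left}

The same induction deals with $ij$-compressions.

\begin{lemma}\label{lij}
If $i,j\in[n]$ are distinct, then $N_k(\A)\le N_k(\C_{ij}\A)$ for all
$\A\subset\pow[n]$ and all $k\ge0$.
\end{lemma}

\begin{proof}
Let $\tau$ be the transposition of $i$ and $j$. For a set $A$ that contains
$j$ but not $i$, we now write $A^+=\tau(A)$, and say that $A$ moves in $\A$ if
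$A\in\A$ and $A^+\notin\A$. The pairs $\{A,A^+\}$ are disjoint. The operator
$\C_{ij}$ acts on each pair as in \S\ref{comp} and leaves unpaired sets alone,
so it satisfies (a) and (b). Also $A^+$ is non-empty, as it contains $i$.

Suppose that such a set $A$ meets every member of $\E$, and let
$B\in\C_{ij}\E$. If $i\in B$ then $A^+$ meets $B$. If $i\notin B$ then
$\tau(B)\in\E$, since either $j\notin B$ and $\tau(B)=B\in\E$, or $j\in B$ and
$B$ was blocked by $\tau(B)$. Thus $A$ meets $\tau(B)$, and again $A^+$ meets
$B$. So the conclusion of Lemma~\ref{lmeet} holds for $\C_{ij}$. We have now
checked every property used in the proof of Lemma~\ref{lcount}, and that proof
applies unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tuni}]
Start with an optimal family, and apply compressions $\C_{ij}$ with $i<j$ for
as long as there is one that changes it. Each step lowers
$\sum_{A\in\A}\sum_{a\in A}a$, so we reach a left-compressed subfamily of
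$[n]^{(r)}$ of order $m$. It is optimal by Lemma~\ref{lij} and~\eqref{eprob}.
\end{proof}

\section{Concluding remarks}\label{end}

Any collection of disjoint pairs $(A,A^+)$ of sets, with each $A^+$ non-empty,
defines a compression satisfying (a) and (b). To show that it never reduces
any $N_k$, it is therefore enough to verify the conclusion of
Lemma~\ref{lmeet}, which involves no counting.

That conclusion can fail for the $UV$-compression $\C_{UV}$, where $U$ and $V$
are disjoint and each set $A$ that contains $V$ and misses $U$ is paired with
$A^+=(A-V)\cup U$. For instance, $45$ meets $46$, but $\C_{123,45}$ sends $45$
to $123$ and fixes $46$. The usual remedy is to carry out smaller compressions
first. However, the family $\E$ in our induction need not be fixed by the
smaller compressions even when $\A$ is. So our argument does not settle the
following question of Russell.

\begin{question}[\cite{russell}]
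Take disjoint $U,V\subset[n]$ with $|U|>|V|$, and a family $\A\subset\pow[n]$
that is fixed by every other $\C_{U'V'}$ with $U'\subset U$, $V'\subset V$ and
$|U'|>|V'|$. Is $N_k(\C_{UV}\A)\ge N_k(\A)$ for every $k$?
\end{question}

\end{document}
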